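\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\bfe}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\newenvironment{Proof}
      {\medskip\noindent{\bf Proof.}}
      {\hfill$\Box$\medskip}
\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1.}}
      {\hfill$\Box$\medskip}
\def\smallromani{\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}}

\begin{document}

\title{The Unavoidable Surplus of Groves Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An efficient and strategy-proof mechanism that never runs a deficit must, in general, collect money that it cannot hand back. For several kinds of auctions the smallest possible worst-case surplus is known exactly. For public decisions even its order of magnitude has been open.

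We determine this order in two domains with $n$ players: (i) choice among any fixed number $k\ge2$ of decisions, with arbitrary valuations in $[0,1]$, and (ii) the public project problem. In the first domain the optimal worst-case surplus is $\Theta(n/\log n)$. So the surplus per player can be made to vanish uniformly over all type vectors, but only at a logarithmic rate. In the second domain the optimal worst-case efficiency ratio is $1-\Theta(1/\log n)$. This improves Guo's recent guarantee of $1-O(1/\log\log n)$ and refutes the conjecture of Naroditskiy et al.\ that their upper bound is tight. We also determine how the ratio depends on the volume of the taxes. In particular, it stays bounded away from $1$ for individually rational mechanisms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Groves mechanisms allow a group to reach the decision that is best for it while making truthful reporting a dominant strategy. Their drawback is that the taxes cannot, in general, add up to zero~\cite{GL79}. If nobody outside the group covers deficits, then at some type vectors there is a surplus, and this money is lost to the players.

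Apt, Conitzer, Guo and Markakis~\cite{ACGM08} studied the non-deficit Groves mechanisms whose surplus cannot be lowered at one type vector without being raised at another, and called them \emph{welfare undominated}. This property does not tell us how much is lost. For example, they showed that the VCG (Clarke) mechanism has it in the public project problem with equal cost shares. Yet in that problem VCG can consume a fraction $(n-1)/n$ of the welfare~\cite{NGDPJ12}. We address the quantitative question: how much must an efficient, strategy-proof, non-deficit mechanism lose when $n$ players take a public decision?

We answer it up to constant factors in two domains. In the first there are $k\ge2$ decisions, and each player may value each of them at any number in $[0,1]$. Here VCG collects $n/2$ when two equal camps oppose each other. We show that for every fixed $k$ the best worst-case surplus is $\Theta(n/\log n)$ (Theorem~\ref{thm:general}). Thus in every decision problem with a fixed finite set of decisions and bounded valuations, exact efficiency and dominant strategies are compatible with a vanishing loss per player. This needs neither a prior nor randomization. However, the number of players required for a loss of $\varepsilon$ per player is exponential in $1/\varepsilon$.

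The second domain is the public project problem, where it is customary to measure the loss as a fraction of the first-best welfare. We show that the optimal fraction lies between $c/\ln n$ and $(2+o(1))/\ln n$, for a constant $c>0$ (Theorem~\ref{thm:project}). The lower bound disproves a conjecture of~\cite{NGDPJ12}. If the absolute values of the taxes may add up to at most $A\ge12$ times the first-best welfare, the optimal fraction is $\Theta(1/\log\min\{A,n\})$ (Theorem~\ref{thm:volume}). It is important here that the value of canceling the project is publicly known. When two decisions are valued privately, a constant fraction must be lost (Theorem~\ref{thm:ratio}).

The logarithm arises as follows. To balance the budget we need $n$ estimates of the first-best welfare whose average is accurate, where the $j$th estimate ignores player $j$. We obtain them one frequency at a time, dividing by the characteristic function of the other players' reports. This works unless that function is polynomially small in $n$. By analyticity this rarely happens at frequencies well below $\log n$, on the scale of a typical report. On the other hand, it can happen throughout a band of frequencies of order $\log n$, and on that band no mechanism can succeed. The two general tools are presented in Section~\ref{sec:decomposable}.

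\subsection{Related Work}
\label{subsec:relwork}

Bailey~\cite{Bai97} and Cavallo~\cite{Cav06} proposed general ways of returning VCG payments. Guo and Conitzer~\cite{GC09} and Moulin~\cite{Mou09} found worst-case optimal mechanisms for multi-unit auctions. Dominance between Groves mechanisms is studied in~\cite{ACGM08,GMAC13}.

The worst-case analysis of the public project problem was started by Naroditskiy, Guo, Dufton, Polukarov and Jennings~\cite{NGDPJ12}. They gave an upper bound on the efficiency ratio for each $n$, attained it for $n=3$, and conjectured that it is always tight. Guo~\cite{Guo24} matched it numerically for $n=4,5$. For large $n$, Guo obtained the asymptotic ratios $0.102$~\cite{Guo16} and $1/2$~\cite{Guo19}, as well as ratio $1$ for rational types with bounded denominators~\cite{Guo19}.

The closest work is Guo's recent proof~\cite{Guo26} that the ratio $1-O(1/\log\log n)$ is attainable for real types. Our mechanism for the public project shares three ingredients with it: the cosine representation of the welfare, the Poisson--Jensen bound~(\ref{eq:jensen}), and a surcharge that covers the estimation error. Using the other reports in place of a missing one goes back to~\cite{NGDPJ12}. Where~\cite{Guo26} iterates a bias correction, we perform a single regularized division. Those papers do not treat more than two decisions, and the limit on the ratio in~\cite{NGDPJ12} forces a loss of only $O(1/\sqrt n)$ (see Appendix~\ref{app:two}).

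Green, Kohlberg and Laffont~\cite{GKL76} analyzed the expected VCG surplus under a prior. Nath and Sandholm~\cite{NS16} studied our first domain in the worst case. They noted that a budget-balanced mechanism that ignores one player loses only $O(1)$ in total (see also~\cite{GL79,Fal05}), and they proved lower bounds of that order. Theorem~\ref{thm:general} shows that insisting on exact efficiency is far more expensive. We know of no earlier $o(n)$ bound for efficient mechanisms in this domain.

Some of our tools are classical. The regularized division is the ridge method of statistical deconvolution~\cite{HM07}. Alternating sums were used to test for budget balance by Walker~\cite{Wal80}. The test function in Lemma~\ref{lem:test} is the top term of a Hoeffding decomposition~\cite{Hoe48}, and Lemma~\ref{lem:small} is a weighted variant of the minimum modulus estimates for analytic functions~\cite{Lev96}.

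\section{Preliminaries}
\label{sec:prelim}

\subsection{Groves mechanisms}

We use the terminology of~\cite{ACGM08}. There is a finite set $D$ of \bfe{decisions}, and there are $n\ge2$ players. Player $j$ has a \bfe{type} $\theta_j\in\Theta_j$ and an \bfe{initial utility} $v_j(d,\theta_j)$. We put $\Theta:=\Theta_1\times\cdots\times\Theta_n$. The \bfe{first-best welfare} at $\theta\in\Theta$ is
\[
W(\theta):=\max_{d\in D}\sum_{j=1}^n v_j(d,\theta_j).
\]
A \bfe{Groves mechanism} selects a maximizing decision $f(\theta)$ and gives player $j$ the amount
\[
t_j(\theta):=\sum_{l\ne j}v_l(f(\theta),\theta_l)+h_j(\theta_{-j}),
\]
called his \bfe{tax}. The real functions $h_j$ are arbitrary; our lower bounds do not even assume measurability. The \bfe{final utility} of player $j$ is $v_j+t_j=W+h_j$.

Groves mechanisms are efficient and strategy-proof. If the type sets are convex and each $v_j(d,\cdot)$ is affine, as in both of our domains, no other mechanism has these two properties~\cite{Hol79}.

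The \bfe{surplus} of a Groves mechanism is
\begin{equation}\label{eq:surplus}
\Delta(\theta):=-\sum_j t_j(\theta)=-(n-1)W(\theta)-\sum_j h_j(\theta_{-j}).
\end{equation}
The mechanism is \bfe{feasible} if $\Delta\ge0$ everywhere. One feasible mechanism \bfe{welfare dominates} another if its surplus is nowhere larger and somewhere smaller.

\subsection{Worst-case measures}

The \bfe{worst-case surplus} of a feasible Groves mechanism is $\sup_\theta\Delta(\theta)$. When the initial utilities are nonnegative, its \bfe{relative loss} is the least $\varepsilon\in[0,\infty]$ such that $\Delta\le\varepsilon W$ everywhere. Since the final utilities add up to $W-\Delta$, the number $1-\varepsilon$ is the \bfe{efficiency ratio} of~\cite{NGDPJ12}.

In both domains $W$ is symmetric in the players. So averaging over permutations, as in~\cite[Section 3]{ACGM08}, makes a mechanism anonymous without increasing either measure.

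Throughout, $\ii$ is the imaginary unit and $x^+:=\max\{x,0\}$. The letters $c$ and $C$ denote positive constants that may change from line to line. In Section~\ref{subsec:upper} they may depend on $k$ or $r$, and elsewhere they are absolute. The same applies to the threshold implicit in ``for large $n$''.

\section{Decomposable functions}
\label{sec:decomposable}

We call a real or complex function on $\Theta$ \bfe{decomposable} if it has the form $\sum_j F_j(\theta_{-j})$. Examples are the constants and the sums of functions of single types. By~(\ref{eq:surplus}), a real function $\Delta$ is the surplus of a Groves mechanism if and only if $\Delta+(n-1)W$ is decomposable.

For bounded $F$ let
\[
\dist(F):=\inf\{\,\sup_\theta|F(\theta)-R(\theta)| : R \text{ decomposable}\,\}.
\]
For real $F$ we may take $R$ real. The function $\dist$ is a seminorm bounded by the supremum norm. Hence $\dist(\int F_z\,dz)\le\int\dist(F_z)\,dz$ whenever $z\mapsto F_z$ is continuous and absolutely integrable in the supremum norm.

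\begin{note}\label{not:basic}
\begin{enumerate}\smallromani
\item The infimum of the worst-case surplus over feasible Groves mechanisms is $2(n-1)\dist(W)$.
\item $F$ is decomposable if and only if $\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{|I|}F(\theta'_I,\theta_{-I})=0$ for all $\theta,\theta'\in\Theta$.
\item For each feasible Groves mechanism there is a welfare undominated one whose surplus is nowhere larger.
\end{enumerate}
\end{note}

\begin{Proof}
(i) A real decomposable $R$ satisfies $|R-W|\le\varepsilon$ if and only if the surplus $(n-1)(R+\varepsilon-W)$ lies in $[0,2(n-1)\varepsilon]$. Every surplus can be written in this form.

(ii) The sum vanishes for a function that ignores some player. Conversely, fix $\theta'$ and solve for the term $I=\emptyset$.

(iii) Each equation in (ii) involves finitely many points. So the pointwise infimum of a chain of feasible surpluses is a feasible surplus, and Zorn's lemma applies.
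\end{Proof}

By (iii), the guarantees of Theorems~\ref{thm:general} and~\ref{thm:project} below are also met by welfare undominated mechanisms.

\subsection{A tool for constructing mechanisms}

For $0<\delta\le1/4$ and complex $w$ define
\[
g_\delta(w):=\frac{\overline w}{\max\{|w|,\delta\}^2}.
\]
Then $g_\delta(w)=1/w$ for $|w|\ge\delta$. Moreover $0\le wg_\delta(w)\le1$, $|g_\delta|\le1/\delta$, and $g_\delta$ is $\delta^{-2}$-Lipschitz.

\begin{lemma}\label{lem:divide}
Let $n\ge9$ and let $w_1,\ldots,w_n$ be complex numbers of modulus $1$. Let $\phi$ be their mean and $\phi_j$ their mean without $w_j$. Then $|\phi-\phi_j|\le2/(n-1)$, and
\[
\frac1n\sum_j w_j\,g_\delta(\phi_j)=\phi\, g_\delta(\phi)+E,
\]
where
\begin{enumerate}\smallromani
\item $|E|\le 2/((n-1)\delta^2)$, and
\item $|E|\le 8(n-1)^{-2}\sum_j|w_j-1|^2$ if $|\phi|\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{Proof}
We have $\phi-\phi_j=(w_j-\phi)/(n-1)$. This gives the first claim and, by the Lipschitz bound, (i). If $|\phi|\ge1/2$, then $|\phi_j|\ge1/4\ge\delta$. Using $w_j-\phi_j=n(w_j-\phi)/(n-1)$ and $\sum_j(w_j-\phi)=0$, we get
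\[
E=\frac1{n-1}\sum_j(w_j-\phi)\Bigl(\frac1{\phi_j}-\frac1\phi\Bigr)
=\frac1{(n-1)^2}\sum_j\frac{(w_j-\phi)^2}{\phi\,\phi_j}.
\]
Now (ii) follows from $\sum_j|w_j-\phi|^2\le\sum_j|w_j-1|^2$.
\end{Proof}

We shall take $w_j=e^{-\ii\omega\cdot x_j}$, where $x_j$ depends only on $\theta_j$. After multiplication by $e^{\ii\omega\cdot\sum_l x_l}$, the term $w_jg_\delta(\phi_j)$ no longer depends on $\theta_j$. So the lemma gives a decomposable approximation of this exponential wherever $|\phi|\ge\delta$.

\subsection{A tool for proving lower bounds}
\label{subsec:test}

Fix an even, nonnegative, infinitely differentiable, $2\pi$-periodic function $\xi$ that vanishes on $[-\pi/2,\pi/2]$ and has $\int_{-\pi}^{\pi}\xi=1$. For integers $x$ put
\[
\psi(x):=\int_{-\pi}^{\pi}\xi(\omega)e^{\ii\omega x}\,d\omega .
\]
Then $\psi$ is real and even, it decreases faster than any power of $|x|$, and $\sum_x\psi(x)\cos\omega x=2\pi\xi(\omega)$. Fej\'er's identity $|x|=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos\omega x}{1-\cos\omega}\,d\omega$ therefore gives
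\begin{equation}\label{eq:kink}
\sum_x|x|\,\psi(x)=-\int_{-\pi}^{\pi}\frac{\xi(\omega)}{1-\cos\omega}\,d\omega\le-\frac12 .
\end{equation}

\begin{lemma}\label{lem:test}
For each $\gamma>0$ there is an $n_0$ such that the following holds for $n\ge n_0$. Let $X_1,\ldots,X_n$ be independent, identically distributed, symmetric, integer-valued random variables with finite support and $\E X_1^2\le n$. Suppose that $\Phi(\omega):=\E e^{\ii\omega X_1}$ satisfies $0\le\Phi(\omega)\le e^{-\gamma\omega^2}$ on $[-\pi,\pi]$. Put $S:=\sum_jX_j$ and $p:=\Pr(S=0)$. Then:
\begin{enumerate}\smallromani
\item $p\ge1/(6n)$, and for all $x$ we have $\Pr(S=x)\le p$ and $\Pr(S-X_1=x)\le2p$.
\item $\E[\,|S|\,\psi(S)]\le-p/3$.
\item Suppose in addition that $\Phi\le n^{-4}$ on $[\pi/2,\pi]$. Let $F$ be a function of $X_1,\ldots,X_n$ such that $F+|S|$ is decomposable. Then
\[
\E\bigl[\,|F|\,(|\psi(S)|+2n^{-3})\bigr]\ge p/4 .
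\]
In particular $\max|F|\ge c$, where the maximum is over the support.
\end{enumerate}
\end{lemma}

\begin{Proof}
(i) We have $\Pr(S=x)=\frac1{2\pi}\int_{-\pi}^\pi\Phi^n\cos\omega x\,d\omega\le p$. By Chebyshev's inequality $\Pr(|S|\le2n)\ge3/4$, so $p\ge3/(16n+4)\ge1/(6n)$. By H\"older's inequality
\[
\Pr(S-X_1=x)\le\frac1{2\pi}\int_{-\pi}^\pi\Phi^{n-1}\,d\omega\le p^{1-1/n}\le(6n)^{1/n}p\le2p .
\]

(ii) Splitting the following integral at $|\omega|=n^{-1/4}$ yields
\[
0\le1-\frac{\Pr(S=x)}p=\frac1{2\pi p}\int_{-\pi}^\pi\Phi^n(1-\cos\omega x)\,d\omega
\le\frac{x^2}{2\sqrt n}+12n\,e^{-\gamma\sqrt n}.
\]
So $\E[|S|\psi(S)]/p$ differs from the sum in~(\ref{eq:kink}) by at most $C(n^{-1/2}+ne^{-\gamma\sqrt n})$.

(iii) Let
\[
\Gamma:=\int_{-\pi}^\pi\xi(\omega)\prod_{j=1}^n\bigl(e^{\ii\omega X_j}-\Phi(\omega)\bigr)\,d\omega .
\]
Averaging $\Gamma$ over any single $X_j$ gives $0$. Hence $\E[R\Gamma]=0$ for every decomposable $R$. Expanding the product shows that
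\[
|\Gamma-\psi(S)|\le(1+n^{-4})^n-1\le2n^{-3}.
\]
Since $\E|S|\le n$, we obtain
\[
|\E[F\Gamma]|=\bigl|\E[\,|S|\,\Gamma]\bigr|\ge p/3-2n^{-2}\ge p/4,
\]
which implies the stated inequality. The last claim follows because $\E|\psi(S)|+2n^{-3}\le Cp$ by (i).
\end{Proof}

\section{Decision problems with bounded valuations}
\label{sec:general}

\paragraph{The $k$-decision problem.}
Here $D=\{1,\ldots,k\}$, each type set is $[0,1]^k$, and $v_j(d,\theta_j):=\theta_j(d)$. Writing $s_d:=\sum_j\theta_j(d)$, we have $W=\max_d s_d$.

\medskip
Every problem with $k$ decisions and bounded initial utilities is, after an affine rescaling, a restriction of this one. So the upper bound below applies to all such problems.

\begin{theorem}\label{thm:general}
Let $\beta_{n,k}$ be the infimum of the worst-case surplus over feasible Groves mechanisms for the $k$-decision problem. There are an absolute constant $c>0$ and constants $C_k$ such that for every $k\ge2$ and all large $n$,
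\[
c\,\frac n{\ln n}\le\beta_{n,k}\le C_k\,\frac n{\ln n}.
\]
\end{theorem}

The dependence on $k$ cannot be removed: Appendix~\ref{app:two} shows that $\beta_{n,k}\ge n-1$ for $k=2^{n-1}$.

\subsection{The upper bound}
\label{subsec:upper}

Let $K$ be the probability density on $\R$ proportional to $(\sin(z/4)/z)^4$. It is bounded and has a finite second moment. Its characteristic function $\widehat K$ is a multiple of the fourfold convolution of the indicator of $[-1/4,1/4]$. So $\widehat K$ is even and Lipschitz, and it vanishes outside $[-1,1]$. The distribution function of $K$ is $\frac12+\Psi$, where
\[
\Psi(u):=\frac1\pi\int_0^1\widehat K(\omega)\,\frac{\sin\omega u}{\omega}\,d\omega .
\]

We reduce the upper bound to the following statement about products of these smoothed steps.

\begin{lemma}\label{lem:steps}
Let $r\ge1$. For each $j$ let $x_j\in[-1,1]^r$ be a function of $\theta_j$, and put $y:=\sum_jx_j$. For large $n$, all $\tau\ge n^{-3}$ and all $z\in\R$,
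\[
\dist\Bigl(\prod_{e=1}^r\Psi(\tau y_e+z)\Bigr)\le C\,(1+|z|)\Bigl(\frac\tau{\ln n}\Bigr)^2 .
\]
\end{lemma}

\begin{proofof}{the upper bound in Theorem~\ref{thm:general}}
By Note~\ref{not:basic}(i) it suffices to show that $\dist(W)\le C/\ln n$. Let $Z_1,\ldots,Z_k$ be independent with density $K$, and put
\[
W_\sigma:=\E\max_d(s_d+\sigma Z_d).
\]
The maximum is piecewise linear in $\sigma$, with slope $Z_d$ where $d$ is the maximizer. Hence $W=W_{n^3}-\int_0^{n^3}V_\sigma\,d\sigma$, where
\[
V_\sigma:=\sum_d\int_\R zK(z)\prod_{e\ne d}\Bigl(\frac12+\Psi\Bigl(\frac{s_d-s_e}\sigma+z\Bigr)\Bigr)\,dz .
\]
Clearly $|V_\sigma|\le C$. Expand the product and apply Lemma~\ref{lem:steps} to each nonconstant term. Here $\tau=1/\sigma$, and the coordinates of $x_j$ are of the form $\theta_j(d)-\theta_j(e)$. As $K$ has a finite second moment, we get
\[
\dist(V_\sigma)\le C\min\{1,(\sigma\ln n)^{-2}\}\qquad(0<\sigma\le n^3).
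\]
The integral of this bound is at most $C/\ln n$.

It remains to treat $W_{n^3}$. Let $d^*$ maximize $Z_d$. The difference between $\max_d(s_d+n^3Z_d)$ and $s_{d^*}+n^3Z_{d^*}$ lies in $[0,n]$. It vanishes unless two of the $Z_d$ are within $n^{-2}$ of each other, which has probability at most $Cn^{-2}$. So $W_{n^3}$ is within $C/n$ of the decomposable function $\frac1k\sum_ds_d+n^3\,\E\max_dZ_d$.
\end{proofof}

The Fourier transform of a product of steps is singular on all coordinate hyperplanes. To prove Lemma~\ref{lem:steps} we therefore need to know that an analytic function is rarely small, even with respect to a measure that has infinite mass near $0$.

\begin{lemma}\label{lem:small}
Let $G$ be an entire function with $|G|\le1$ on the closed unit disc and $|G(0)|\ge e^{-a}$, where $a>0$. For an integer $q\ge1$ let $\nu$ be the measure $\ln^q(1/|x|)\,dx/|x|$ on $[-1/8,1/8]$. Then for all $\lambda\ge6$,
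\[
\nu\{x:|G(x)|\le e^{-\lambda a}\}\le2\,q!\,(4/\lambda)^q .
\]
\end{lemma}

\begin{Proof}
Let $\zeta$ range over the zeros of $G$ of modulus less than $1/2$, with multiplicity, and put $\ell_\zeta:=\ln(1/|\zeta|)\ge\ln2$. Write
\[
G(z)=H(z)\prod_\zeta\frac{z-\zeta}{1-\overline\zeta z}.
\]
By the maximum principle $|H|\le1$ on the unit disc. So $U:=-\ln|H|$ is nonnegative and harmonic for $|z|<1/2$, and $U(0)+\sum_\zeta\ell_\zeta\le a$.

Let $|x|\le1/8$. Harnack's inequality gives $U(x)\le\frac53U(0)$. Also
\[
\ln\Bigl|\frac{1-\overline\zeta x}{x-\zeta}\Bigr|\le\ln\frac2{|x-\zeta|}\le3\ell_\zeta+b_\zeta(x),
\quad\text{where }b_\zeta(x):=\Bigl(\ln\frac{|\zeta|}{2|x-\zeta|}\Bigr)^+ .
\]
Therefore $-\ln|G(x)|\le3a+\sum_\zeta b_\zeta(x)$.

If $b_\zeta(x)>0$, then $|x|>|\zeta|/2$, so the density of $\nu$ at $x$ is at most $2(2\ell_\zeta)^q/|\zeta|$. From $|x-\zeta|\ge|x-\Re\zeta|$ we get $\int_\R b_\zeta^q\,dx\le q!\,|\zeta|$. Hence $\int b_\zeta^q\,d\nu\le2\,q!\,(2\ell_\zeta)^q$, and by Minkowski's inequality
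\[
\int\Bigl(\sum_\zeta b_\zeta\Bigr)^q d\nu\le2\,q!\,(2a)^q .
\]
On the set in question $\sum_\zeta b_\zeta\ge(\lambda-3)a\ge\lambda a/2$. Markov's inequality completes the proof.
\end{Proof}

\begin{proofof}{Lemma~\ref{lem:steps}}
Put $\lambda:=(\ln n/(32\tau))^{1/r}$. Since the product is bounded by $1$, we may assume that $\lambda\ge24r$.

\medskip\noindent\emph{Step 1: passing to frequencies.}
The sine integral is bounded and $\widehat K$ has bounded variation. So integration by parts gives
\begin{equation}\label{eq:dirichlet}
\Bigl|\int_{\alpha\le|\omega|\le\alpha'}\widehat K(\omega/\tau)\,e^{\ii\omega u}\,\frac{d\omega}\omega\Bigr|\le C
\qquad(0<\alpha\le\alpha'\le\tau,\ u\in\R).
\end{equation}
Let $u_e:=y_e+z/\tau$. For $\alpha=n^{-10}$, $\alpha'=\tau$ and $u=u_e$, this integral divided by $2\pi\ii$ differs from $\Psi(\tau u_e)$ by at most
\[
n^{-10}|u_e|\le(1+|z|)n^{-7}\le(1+|z|)\tau^2/n .
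\]
It therefore suffices to prove $\dist(J)\le C(\tau/\ln n)^2$ for
\[
J:=\int_\Omega e^{\ii\omega\cdot u}\,d\Lambda(\omega),\qquad
d\Lambda(\omega):=\prod_{e=1}^r\widehat K(\omega_e/\tau)\frac{d\omega_e}{\omega_e},
\]
where $\Omega:=\{\omega\in\R^r:n^{-10}\le|\omega_e|\le\tau\text{ for all }e\}$. The total variation of $\Lambda$ on $\Omega$ is at most $C\ln^rn$.

Let $w_j(\omega):=e^{-\ii\omega\cdot x_j}$, and define $\phi(\omega)$ and $\phi_j(\omega)$ as in Lemma~\ref{lem:divide}. Neither $e^{\ii\omega\cdot u}w_j(\omega)$ nor the function $\phi_j$ depends on $\theta_j$.

\medskip\noindent\emph{Step 2: the case $\tau\le1/(2r)$.}
On $\Omega$ we have $|w_j-1|\le r\tau\le1/2$, and so $|\phi|\ge1/2$. By Lemma~\ref{lem:divide}(ii), the decomposable function
\[
\frac1n\sum_j\int_\Omega e^{\ii\omega\cdot u}\,w_j\,g_{1/4}(\phi_j)\,d\Lambda
\]
is within $C\tau^2n^{-1}\ln^rn\le C(\tau/\ln n)^2$ of $J$. From now on let $\tau>1/(2r)$.

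\medskip\noindent\emph{Step 3: discarding frequencies.}
For $0\le p\le r$ let $\omega^{(p)}$ be obtained from $\omega$ by keeping the $p$ coordinates of largest absolute value and replacing the others by $0$. Ties have measure zero and are ignored. Put
\[
a_p:=8\tau\lambda^p,\qquad\delta:=e^{-a_r}=n^{-1/4},\qquad
\chi_p(w):=\min\{1,(e^{a_p}|w|-1)^+\},
\]
and define
\[
\kappa(\omega):=\prod_{p=1}^r\chi_p\bigl(\phi(\omega^{(p)})\bigr).
\]
Thus a frequency is discarded as soon as $\phi$ is too small at one of its truncations. Define $\kappa_j$ in the same way from $\phi_j$. The function
\[
R:=\frac1n\sum_j\int_\Omega e^{\ii\omega\cdot u}\,w_j\,g_\delta(\phi_j)\,\kappa_j\,d\Lambda
\]
is decomposable. Each $\chi_p$ is $\delta^{-1}$-Lipschitz, so $|\kappa_j-\kappa|\le2r/((n-1)\delta)$. Moreover, $\kappa(\omega)\ne0$ implies $|\phi(\omega)|\ge\delta$, and then $\phi g_\delta(\phi)=1$. By Lemma~\ref{lem:divide}(i),
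\[
\Bigl|R-\int_\Omega e^{\ii\omega\cdot u}\kappa\,d\Lambda\Bigr|
\le\frac{C\ln^rn}{n\delta^2}=\frac{C\ln^rn}{\sqrt n}\le C\Bigl(\frac\tau{\ln n}\Bigr)^2 .
\]

\medskip\noindent\emph{Step 4: the discarded part.}
It remains to bound $\int_\Omega e^{\ii\omega\cdot u}(1-\kappa)\,d\Lambda$. We have $1-\kappa=\sum_{p=1}^rm_p$, where
\[
m_p(\omega):=\bigl(1-\chi_p(\phi(\omega^{(p)}))\bigr)\prod_{1\le q<p}\chi_q\bigl(\phi(\omega^{(q)})\bigr)\in[0,1].
\]
Fix $p$, and split $\Omega$ according to which coordinates are the $p$ largest and in which order. After renaming the coordinates, it is enough to consider the part where $|\omega_1|>\cdots>|\omega_p|$ and $|\omega_e|<|\omega_p|$ for $e>p$. There $m_p$ depends only on $\omega_1,\ldots,\omega_p$. We integrate over the other coordinates using~(\ref{eq:dirichlet}). The contribution of $m_p$ on this part is then at most
\begin{equation}\label{eq:bad}
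C\int_{\tau\ge|\omega_1|>\cdots>|\omega_p|}\mathbf 1[m_p\ne0]\prod_{e\le p}\frac{d\omega_e}{|\omega_e|}.
\end{equation}

Fix $\omega_1,\ldots,\omega_{p-1}$ such that $m_p\ne0$ for some $\omega_p$. Then $|\phi(\omega^{(p-1)})|\ge e^{-a_{p-1}}$; for $p=1$ this holds because $\phi(0)=1$. Consider the entire function
\[
G(\zeta):=e^{-8\tau}\phi(\omega_1,\ldots,\omega_{p-1},8\tau\zeta,0,\ldots,0).
\]
It is bounded by $1$ on the unit disc, as $x_j\in[-1,1]^r$. Since $a_{p-1}\ge8\tau$, we have $|G(0)|\ge e^{-a}$ for $a:=2a_{p-1}$. Further, $a_p\ge8\tau\lambda\ge96$. So whenever $m_p\ne0$,
\[
|G(\omega_p/(8\tau))|\le2e^{-a_p}\le e^{-a_p/2}=e^{-(\lambda/4)a}.
\]
Put $L(x):=\ln(8\tau/|x|)$. Lemma~\ref{lem:small}, with $q=2r$ and with $\lambda/4\ge6$ in place of $\lambda$, gives
\[
\int\mathbf 1[m_p\ne0]\,L(\omega_p)^{2r}\,\frac{d\omega_p}{|\omega_p|}\le C\lambda^{-2r}.
\]
On the domain of~(\ref{eq:bad}) we have $L(\omega_p)\ge L(\omega_e)>1$ for $e\le p$. Hence
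\[
1\le L(\omega_p)^{2r}\prod_{e<p}L(\omega_e)^{-2}.
\]
Insert this factor into~(\ref{eq:bad}) and integrate over $\omega_p$ first. Each remaining coordinate contributes at most $\int_{-\tau}^{\tau}L(x)^{-2}\,dx/|x|=2/\ln8$. So (\ref{eq:bad}) is at most $C\lambda^{-2r}=C(32\tau/\ln n)^2$, as required.
\end{proofof}

\subsection{Lower bounds}
\label{subsec:lower}

For an integer $m\ge1$, let $\mathcal B_m$ be the distribution of $X$ when $X+m$ is binomial with parameters $2m$ and $1/2$. Then $|X|\le m$, $\E X^2=m/2$, and $\Phi(\omega)=\cos^{2m}(\omega/2)$. This function is at most $e^{-\omega^2/4}$ on $[-\pi,\pi]$ and at most $2^{-m}$ on $[\pi/2,\pi]$. So parts (i) and (ii) of Lemma~\ref{lem:test} apply if $m\le2n$, and part (iii) applies for $m=\lceil4\log_2n\rceil$.

\begin{proofof}{the lower bound in Theorem~\ref{thm:general}}
Draw the $X_j$ from $\mathcal B_m$ with $m=\lceil4\log_2n\rceil$, and put
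\[
\theta_j:=\Bigl(\frac12+\frac{X_j}{2m},\ \frac12,\ 0,\ldots,0\Bigr).
\]
Then $W=n/2+(S+|S|)/(4m)$. Given any Groves mechanism, let $F:=4m\Delta/(n-1)$. By~(\ref{eq:surplus}), $F+|S|$ is decomposable. Lemma~\ref{lem:test}(iii) gives $\max|\Delta|\ge cn/m$.
\end{proofof}

This proof does not use feasibility. So permitting deficits does not change the order of the worst-case budget imbalance.

By Theorem~\ref{thm:general}, a vanishing fraction of the welfare is lost at all type vectors where $W$ is of order $n$. This cannot be extended to all type vectors.

\begin{theorem}\label{thm:ratio}
There is a $c>0$ such that for all $k\ge2$ and all large $n$, every feasible Groves mechanism for the $k$-decision problem has relative loss at least $c$.
\end{theorem}

\begin{Proof}
By Poisson summation, $\sum_{x\in\mathbb Z}K(x)e^{\ii\omega x}=\widehat K(\omega)$ for $|\omega|\le\pi$. This equals $1$ at $0$ and vanishes on $[\pi/2,\pi]$. Let $Y,Y'$ be independent, each taking the integer value $x\in[-n,n]$ with probability proportional to $K(x)$. Let the $X_j$ be distributed as $Y-Y'$.

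Then $\E X_1^2\le C$ and $\Phi=|\E e^{\ii\omega Y}|^2\ge0$. As $\sum_{|x|>n}K(x)\le Cn^{-3}$, we have $\Phi\le Cn^{-6}$ on $[\pi/2,\pi]$. Also $\Pr(X_1=1)\ge K(0)K(1)>0$, so on $[-\pi,\pi]$
\[
\Phi(\omega)\le1-2K(0)K(1)(1-\cos\omega)\le e^{-\gamma\omega^2}
\]
for an absolute $\gamma>0$. Thus all of Lemma~\ref{lem:test} applies.

Put $\theta_j:=(X_j^+,(-X_j)^+,0,\ldots,0)/(2n)$. Then
\[
4nW=\sum_j|X_j|+|S|\le2\sum_j|X_j|.
\]
For $F:=4n\Delta/(n-1)$ the function $F+|S|$ is decomposable. If the relative loss is $\varepsilon<\infty$, then $|F|\le2\varepsilon\sum_j|X_j|/(n-1)$. Conditioning on $X_j$ and using Lemma~\ref{lem:test}(i), we find
\[
\E\bigl[\,|X_j|\,(|\psi(S)|+2n^{-3})\bigr]\le Cp .
\]
Lemma~\ref{lem:test}(iii) now gives $p/4\le C\varepsilon p$.
\end{Proof}

\section{Public project problem}
\label{sec:project}

\paragraph{The problem.}
Here $D=\{0,1\}$, where $1$ means that a project of cost $1$ is built. Each type set is $[0,1]$, and there are known cost shares $c_j\ge0$ with $\sum_jc_j=1$. The initial utilities are $v_j(1,\theta_j):=\theta_j$ and $v_j(0,\theta_j):=c_j$. With $s:=\sum_j\theta_j$,
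\begin{equation}\label{eq:W}
W=\max\{s,1\}=\frac{s+1+|s-1|}2 .
\end{equation}

For $c_j=1/n$ this is the model of~\cite{NGDPJ12,Guo26}. It differs from the formulation in~\cite{ACGM08} by the constant $c_j$ in the utility of player $j$. In contrast to Theorem~\ref{thm:ratio}, the relative loss can now be made to vanish, and the optimal rate is as follows.

\begin{theorem}\label{thm:project}
Let $\varepsilon_n$ be the infimum of the relative loss over feasible Groves mechanisms for the public project problem. For large $n$ and any cost shares,
\[
\frac c{\ln n}\le\varepsilon_n\le\frac{2+o(1)}{\ln n}.
\]
\end{theorem}

The mechanism is explicit. It is based on the identity
\begin{equation}\label{eq:abs}
|y|=\frac1\pi\int_\R\frac{1-\cos\omega y}{\omega^2}\,d\omega .
\end{equation}
Let $n\ge9$ and $0<\delta\le1/4$. Put $s_{-j}:=s-\theta_j$ and $w_j(\omega):=e^{-\ii\omega\theta_j}$, and let $\phi(\omega)$ and $\phi_j(\omega)$ be as in Lemma~\ref{lem:divide}. The estimate of $|s-1|$ that we use for player $j$ is
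\begin{equation}\label{eq:rho}
\rho_j(\theta_{-j}):=\frac1\pi\int_\R\frac{1-\Re\bigl(e^{\ii\omega(s_{-j}-1)}g_\delta(\phi_j(\omega))\bigr)}{\omega^2}\,d\omega .
\end{equation}
The numerator is bounded and even, it is smooth near $0$, and it vanishes at $0$. So the integral converges absolutely. The Groves mechanism $M_\delta$ is defined by
\[
h_j:=-\frac12\Bigl(1+\frac\eta n\Bigr)s_{-j}-\frac{n-1}{2n}(1+\rho_j),
\qquad\text{where }\eta:=\frac1{\ln(1/\delta)}+\frac5{n\delta^2}.
\]

\begin{lemma}\label{lem:project}
The surplus of $M_\delta$ satisfies $0\le\Delta\le\eta s$. So $M_\delta$ is feasible and has relative loss at most $\eta$.
\end{lemma}

\begin{Proof}
Put $\mu:=s/n$ and $R:=\frac1n\sum_j\rho_j$. By~(\ref{eq:surplus}) and~(\ref{eq:W}),
\[
\Delta=\frac{n-1}2\bigl(\eta\mu+R-|s-1|\bigr).
\]
So it suffices to show that $|R-|s-1||\le\eta\mu$. This is clear if $s=0$, so let $s>0$. By~(\ref{eq:abs}) and Lemma~\ref{lem:divide},
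\begin{equation}\label{eq:error}
\bigl|R-|s-1|\bigr|\le\frac1\pi\int_{|\phi|<\delta}\frac{d\omega}{\omega^2}
+\frac1\pi\int_\R\frac{|E(\omega)|}{\omega^2}\,d\omega .
\end{equation}

For the first term we use the following bound, which appears in~\cite{Guo26}:
\begin{equation}\label{eq:jensen}
\frac1\pi\int_\R\frac{\ln(1/|\phi(\omega)|)}{\omega^2}\,d\omega\le\mu .
\end{equation}
We recall its proof. Since the types are nonnegative, the entire function $G(z):=\frac1n\sum_je^{\ii z\theta_j}$ is bounded by $1$ in the upper half-plane. For $y>0$, the Poisson--Jensen inequality~\cite[Chapter II, Theorem 4.1]{Gar07} states that
\[
\ln|G(\ii y)|\le\frac1\pi\int_\R\frac{y\ln|G(\omega)|}{\omega^2+y^2}\,d\omega .
\]
Here $|G(\omega)|=|\phi(\omega)|$, and $G(\ii y)\ge e^{-y\mu}$ by convexity. Dividing by $y$ and letting $y\downarrow0$ gives~(\ref{eq:jensen}) by monotone convergence. So the first term of~(\ref{eq:error}) is at most $\mu/\ln(1/\delta)$.

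For the second term, note that $|\phi(\omega)-1|\le|\omega|\mu$. So we may apply Lemma~\ref{lem:divide}(ii) for $|\omega|\le1/(2\mu)$, and we apply Lemma~\ref{lem:divide}(i) elsewhere. By~(\ref{eq:abs}), $\frac1\pi\int_\R|w_j-1|^2\omega^{-2}\,d\omega=2\theta_j$. Hence the second term is at most
\[
\frac{16n\mu}{(n-1)^2}+\frac{8\mu}{\pi(n-1)\delta^2}\le\frac{5\mu}{n\delta^2},
\]
where we used $n\ge9$ and $\delta\le1/4$.
\end{Proof}

\begin{proofof}{Theorem~\ref{thm:project}}
For the upper bound take $\delta:=(\ln n)/\sqrt n$ in Lemma~\ref{lem:project}.

For the lower bound draw the $X_j$ from $\mathcal B_m$ with $m=\lceil4\log_2n\rceil$, and put
\begin{equation}\label{eq:hard}
\theta_j:=\frac1n\Bigl(1+\frac{X_j}m\Bigr),\qquad\text{so that}\quad
W=1+\frac{S+|S|}{2mn}\le2 .
\end{equation}
For $F:=2mn\Delta/(n-1)$ the function $F+|S|$ is decomposable. By Lemma~\ref{lem:test}(iii), $|\Delta|\ge c/m$ at one of these type vectors.
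\end{proofof}

The upper bound on the efficiency ratio in~\cite{NGDPJ12} is derived from the type vectors in which each type is $0$ or $1/\lfloor n/2\rfloor$ (see also~\cite{Guo24}). Appendix~\ref{app:two} shows that on these vectors a relative loss of $O(1/\sqrt n)$ is attainable. So that bound is $1-O(1/\sqrt n)$, and Theorem~\ref{thm:project} has the following consequence.

\begin{corollary}
For all large $n$, the upper bound of Naroditskiy et al.\ on the efficiency ratio is not tight.
\end{corollary}

\section{Public project problem: taxes of bounded volume}
\label{sec:volume}

The taxes of $M_\delta$ nearly cancel, but individually they may be large compared with the valuations. We now show that this is unavoidable. We say that a mechanism has \bfe{volume} at most $A$ if $\sum_j|t_j(\theta)|\le A\,W(\theta)$ for all $\theta$.

\begin{theorem}\label{thm:volume}
Let $\varepsilon_{n,A}$ be the infimum of the relative loss over feasible Groves mechanisms of volume at most $A$ for the public project problem. For large $n$ and all $A\ge12$,
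\[
\frac c{\ln\min\{A,n\}}\le\varepsilon_{n,A}\le\frac C{\ln\min\{A,n\}} .
\]
\end{theorem}

For the upper bound we only need to estimate the volume of $M_\delta$.

\begin{lemma}\label{lem:volume}
If $\eta\le1$, then $M_\delta$ has volume at most $3/\delta$.
\end{lemma}

\begin{Proof}
Put $\mu_j:=s_{-j}/(n-1)$ and $y:=s_{-j}-1$. We claim that $|\rho_j-|y||\le3\mu_j/\delta$. This is clear if $\mu_j=0$, so let $\mu_j>0$.

If $g_\delta(\phi_j)$ is replaced by $2-\phi_j$ in~(\ref{eq:rho}), the result is $2|y|-\frac1{n-1}\sum_{l\ne j}|y-\theta_l|$, which is within $\mu_j$ of $|y|$. For $|\omega|\le1/(2\mu_j)$,
\[
|g_\delta(\phi_j)-(2-\phi_j)|=|1-\phi_j|^2/|\phi_j|\le2\omega^2\mu_j^2 .
\]
For other $\omega$ the left-hand side is at most $1/\delta+3\le2/\delta$. So
\[
|\rho_j-|y||\le\Bigl(1+\frac2\pi+\frac8{\pi\delta}\Bigr)\mu_j\le\frac{3\mu_j}\delta ,
\]
as claimed. It follows that $|\rho_j-|s-1||\le\theta_j+3\mu_j/\delta$.

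The final utility of player $j$ is
\[
W+h_j=\frac{\theta_j}2+\frac{1+|s-1|}{2n}-\frac{\eta s_{-j}}{2n}+\frac{n-1}{2n}\bigl(|s-1|-\rho_j\bigr).
\]
Since $\sum_j\mu_j=s\le W$, we get $\sum_j|W+h_j|\le(2+\frac3{2\delta})W$. The initial utilities are nonnegative and add up to $W$. Hence $\sum_j|t_j|\le(3+\frac3{2\delta})W\le3W/\delta$.
\end{Proof}

\begin{proofof}{Theorem~\ref{thm:volume}}
Take $\delta:=\max\{3/A,n^{-1/3}\}$. For large $n$ we have $\delta\le1/4$ and $\eta\le1$. Moreover $\eta\le3/\ln\min\{A,n\}+5n^{-1/3}$. Lemmas~\ref{lem:project} and~\ref{lem:volume} give the upper bound.

For the lower bound we may assume that $A<n$, by Theorem~\ref{thm:project}. We use the type vectors~(\ref{eq:hard}), with the $X_j$ now drawn from $\mathcal B_m$ for $m:=\lceil B\ln A\rceil$. The large absolute constant $B$ is chosen below. For large $n$ we have $m\le2n$, so Lemma~\ref{lem:test}(i) and (ii) apply.

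Consider a Groves mechanism of volume at most $A$, and put $\tilde h_j:=h_j+1=t_j+v_j-(W-1)$. Then
\begin{equation}\label{eq:htilde}
\sum_j|\tilde h_j|\le2A+2+|S|/m\le4A(1+|S|),
\end{equation}
and by~(\ref{eq:surplus})
\[
\Delta=1-\frac{n-1}{2mn}(S+|S|)-\sum_j\tilde h_j .
\]
We multiply this equation by $\psi(S)$ and take expectations term by term.

For the first term, $|\E\psi(S)|=\int_{-\pi}^\pi\xi\,\Phi^n\le2^{-mn}\le2^{-m}p$. By symmetry $\E[S\psi(S)]=0$, so by Lemma~\ref{lem:test}(ii) the second term contributes at least $p/(12m)$.

For the third term we use that $\tilde h_j$ does not depend on $X_j$. This gives $\E[\tilde h_j\psi(S)]=\E[\tilde h_j\psi_1(S-X_j)]$, where
\[
\psi_1(x):=\int_{-\pi}^\pi\xi(\omega)\cos^{2m}(\omega/2)\,e^{\ii\omega x}\,d\omega .
\]
On the support of $\xi$, the function $\cos^{2m}(\omega/2)$ and its first four derivatives are bounded by $Cm^42^{-m}$. Integrating by parts four times, we get $|\psi_1(x)|\le Cm^42^{-m}(1+|x|)^{-4}$. As $|X_j|\le m$, it follows that
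\[
|\psi_1(S-X_j)|\le Cm^82^{-m}(1+|S|)^{-4}.
\]
By~(\ref{eq:htilde}) and Lemma~\ref{lem:test}(i), the third term contributes at most $CAm^82^{-m}p$ in absolute value. Altogether,
\[
\E[\Delta\,\psi(S)]\ge\Bigl(\frac1{12m}-CAm^82^{-m}\Bigr)p .
\]
Since $A\le e^{m/B}$ and $m\ge B$, we can fix $B$ so that this is at least $p/(24m)$. On the other hand, $\E|\psi(S)|\le Cp$. So $|\Delta|\ge c/m$ at a type vector with $W\le2$.
\end{proofof}

Call a mechanism \bfe{individually rational} if all final utilities are always nonnegative. In our normalization this is a weak requirement, met by VCG: nobody fares worse than by paying his share of a project that is worthless to him. For a feasible mechanism with this property, $\sum_j|t_j|\le\sum_j(v_j+t_j)+\sum_jv_j\le2W$. Theorem~\ref{thm:volume} with $A=12$ therefore yields the following.

\begin{corollary}
There is a $c>0$ such that for all large $n$, every feasible and individually rational Groves mechanism for the public project problem has efficiency ratio at most $1-c$.
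\end{corollary}

\section{Summary}

We determined the order of the welfare that efficient, strategy-proof, non-deficit mechanisms must give up in the worst case. With any fixed number of decisions and valuations in $[0,1]$, it is $\Theta(1/\log n)$ per player. In the public project problem it is a fraction $\Theta(1/\log n)$ of the first-best welfare. To bring this fraction down to $\varepsilon$, both the number of players and the volume of the taxes must be exponential in $1/\varepsilon$, and this also suffices. The fraction cannot tend to $0$ under individual rationality, nor when two decisions are valued privately. The leading constants, the growth of $C_k$ with $k$, and the exact optimum for general $n$ remain open.

\appendix
\section{Two examples with two types per player}
\label{app:two}

Suppose that each player has two types, labeled $0$ and $1$, and let $N(\theta)$ be the number of players of type $1$. By Note~\ref{not:basic}(ii), a real function $\Delta$ is the surplus of a Groves mechanism on this domain if and only if
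\begin{equation}\label{eq:parity}
\sum_\theta(-1)^{N(\theta)}\bigl(\Delta(\theta)+(n-1)W(\theta)\bigr)=0 .
\end{equation}

\paragraph{The type vectors of~\cite{NGDPJ12}.}
In the public project problem let the two types be $0$ and $1/b$, where $b:=\lfloor n/2\rfloor$. Then $W=1+(N-b)^+/b$. Summing by parts twice gives
\[
\sum_\theta(-1)^{N(\theta)}W(\theta)=\frac1b\sum_{l=0}^n(-1)^l\binom nl(l-b)^+=\frac{(-1)^{b-1}}b\binom{n-2}{b-1}.
\]
So (\ref{eq:parity}) holds if we put
\[
\Delta:=\frac{n-1}{b\,2^{n-1}}\binom{n-2}{b-1}=O(1/\sqrt n)
\]
when $N-b$ is even, and $\Delta:=0$ otherwise. As $W\ge1$, this mechanism has relative loss $O(1/\sqrt n)$ on these type vectors.

\paragraph{Exponentially many decisions.}
Let $D$ consist of the $2^{n-1}$ binary strings of length $n$ with an even number of ones. Player $j$ values a string at $1$ if its $j$th bit equals his type, and at $0$ otherwise. Then $W=n$ if $N$ is even and $W=n-1$ if $N$ is odd. By~(\ref{eq:parity}), the mean of $\Delta$ over the odd type vectors exceeds its mean over the even ones by $n-1$. Hence $\beta_{n,k}\ge n-1$ for $k=2^{n-1}$.

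\end{document}
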